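\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Scattering from the norm equivalence alone]{Scattering in homogeneous Sobolev spaces from the norm equivalence alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real distribution on $\R^n$, $n\ge3$, such that $-\Delta+V$ is non-negative with form domain $H^1$. We prove that if $-\Delta+V$ and $-\Delta$ generate equivalent homogeneous Sobolev norms of order $s>1/2$, then the wave operators exist on $\dot H^s$ for the Schr\"odinger equation and on $\dot H^s\times\dot H^{s-1}$ for the wave equation. No pointwise decay, sign, compactness or smoothing condition is needed, and the threshold $1/2$ is optimal for both equations. If the wave operators are known to exist on $L^2$, the exact condition for the Schr\"odinger equation becomes $s\ge-1/2$. This answers a question of Mizutani. We also determine the exact range of $s$ for the inverse-square potential, including the critical coupling.
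\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the long time behavior, in the homogeneous Sobolev spaces $\dot H^s=\dot H^s(\R^n)$, $n\ge3$, of the solutions to
\[
i\partial_tu-H_Vu=0,\qquad \partial_t^2v+H_Vv=0,\qquad H_V=-\Delta+V.
\]
Let $S_V(t)$ be the evolution group of the second equation, acting on $(v,\partial_tv)$. The wave operators are
\[
W_s^\pm=\slim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}\ \text{ on }\dot H^s,\qquad
\Omega_s^\pm=\slim_{t\to\pm\infty}S_V(-t)S_0(t)\ \text{ on }\dot H^s\times\dot H^{s-1},
\]
and the inverse wave operators are the limits with the two evolutions interchanged. Motivated by nonlinear scattering in the energy space, Mizutani proved the following.

\begin{theoremA}[{\cite[Theorem 2.2]{Miz}}]
Let $V=a|x|^{-2}$, $a>-(n-2)^2/4$, and $\sigma=1+\sqrt{(n-2)^2/4+a}$. If $|s|<\min\{n/2,2,\sigma\}$, the wave and inverse wave operators exist on $\dot H^s$. If moreover $s>1-\min\{n/2,2,\sigma\}$, they exist on $\dot H^s\times\dot H^{s-1}$.
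\end{theoremA}

The proof obtains the case $s=0$ from Kato smoothness, and interpolates using the equivalence of the Sobolev norms of $H_V$ and $H_0$ at an order higher than $|s|$, proved in \cite{KMVZZ}. The later equivalence theorem of Miao, Su and Zheng \cite{MSZ} allows one to drop the number $2$ from the minimum. For other potentials, \cite[Sections 3 and 4]{Miz} replaces the higher order equivalence by the compactness of a resolvent difference. In \cite[Remark 2.6]{Miz} it is asked whether the equivalence at the order $s$ itself suffices to pass from $L^2$ to $\dot H^s$.

We answer this question for general potentials, and show that for $s>1/2$ even the information on $L^2$ is unnecessary. For a real distribution $V$, let $Q(f,g)=\int\nabla f\cdot\nabla\bar g\,dx+V(f\bar g)$ and $Q(f)=Q(f,f)$. We call $V$ \emph{admissible} if
\begin{equation}\label{adm}
Q(f)\ge0,\qquad Q(f)+\|f\|_{L^2}^2\simeq\|f\|_{H^1}^2,\qquad f\in C_0^\infty(\R^n).
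\end{equation}
Then $Q$ defines a self-adjoint operator $H_V\ge0$ with form domain $H^1$. Put $|D_V|=H_V^{1/2}$. The norm equivalence of order $r\ge0$ is the condition
\[
\||D_V|^rf\|_{L^2}\simeq\|f\|_{\dot H^r}\quad\text{for all }f\in L^2,\tag{N$_r$}
\]
infinite values being allowed.

\begin{theorem}\label{main}
Let $|s|<n/2$.
\begin{itemize}
\item[(1)] {\rm(N$_{|s|}$)} implies the existence of $W_s^\pm$ for every admissible $V$ if and only if $s>1/2$.
\item[(2)] {\rm(N$_{|s|}$)} and the existence of $W_0^\pm$ imply the existence of $W_s^\pm$ for every admissible $V$ if and only if $s\ge-1/2$.
\item[(3)] Let also $|s-1|<n/2$. {\rm(N$_{|s|}$)} and {\rm(N$_{|s-1|}$)} imply the existence of $\Omega_s^\pm$ for every admissible $V$ if and only if $s>1/2$.
\end{itemize}
\end{theorem}

This follows at once from Theorems \ref{pos} and \ref{neg} below. For the energy space, Theorem \ref{pos} gives:

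\begin{corollary}\label{cor}
Let $V$ be any real distribution with $Q(f)\simeq\|\nabla f\|_{L^2}^2$ on $C_0^\infty$. Then $W_s^\pm$ exist for $-1<s\le1$, and $\Omega_s^\pm$ exist for $0<s\le1$.
\end{corollary}

\begin{remark}
(1) Corollary \ref{cor} covers the potentials of \cite[Section 4]{Miz}, and no repulsivity is needed. It also covers measures, many-particle Hardy potentials, and potentials which do not tend to zero at infinity, provided the two energies are comparable.

(2) Nothing is lost by assuming $|s|<n/2$: for $r\ge n/2$, (N$_r$) forces $V=0$ (Lemma \ref{rigid}).

(3) We do not assert completeness on $L^2$ for general $V$. Whenever it holds, the inverse wave operators exist in the same range of $s$ (Remark \ref{inv}).

(4) For $V=a|x|^{-2}$ with $a\ne0$ and $a\ge-(n-2)^2/4$, the exact range in Theorem A is $|s|<\min\{n/2,\sigma\}$ (Theorem \ref{hardy}).
\end{remark}

The threshold $1/2$ comes from the following mechanism. After its outgoing phase is removed, an arbitrary solution has small energy $Q$ in a time-averaged sense. For the wave equation this is the classical bound on the flux through light cones, and for the Schr\"odinger equation it follows from the identity \eqref{id}. This gains half a power of $t$ in Cook's method, and the norm equivalence provides the rest.

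Wave operators on $L^2$ for oscillating potentials decaying slightly faster than $|x|^{-1/2}$ were constructed on the half-line by Christ and Kiselev \cite{CK} and by Denisov and Mohamed \cite{DM}. Denisov \cite{Den} treated a three-dimensional wave equation in divergence form. The restriction which scattering imposes in Section \ref{small} is in the spirit of the one-dimensional Szeg\H{o} criterion of \cite{BD}. We use the position representation of free waves as in \cite{DG}, and a corrector as in homogenization theory. The doubling property of positive solutions in the appendix is a Moser-type argument; compare \cite{JMV}.

\subsection*{Organization of the paper}
Section \ref{s2} contains the existence results and Section \ref{s3} the counterexamples. The inverse-square potential is treated in Section \ref{s4}. The corrector is constructed in Appendix \ref{app}.

\subsection*{Notation}
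\begin{itemize}
\item $\|\cdot\|$ and $\<\cdot,\cdot\>$ are the norm and inner product of $L^2$. For families of functions, $O(\cdot)$ and $o(\cdot)$ refer to this norm.
\item $C_b^\infty$ consists of the functions all of whose derivatives are bounded, and $\D=\{u:\hat u\in C_0^\infty(\R^n\setminus\{0\})\}$.
\item $\dot\H_V^s$ is the homogeneous space with norm $\||D_V|^sf\|$, and $E_\ep=1_{[\ep,1/\ep]}(H_V)$.
\end{itemize}

\section{Scattering theory under the norm equivalence}\label{s2}
Throughout this section $V$ is admissible. We also regard $H_V$ and $V$ as bounded maps $H^1\to H^{-1}$. By approximation, $V$ commutes with multiplication by bounded Lipschitz functions. Hence, for $m\in C_b^\infty$,
\begin{equation}\label{comm}
H_V(mf)=mH_Vf+C_mf,\qquad C_m=-2\nabla m\cdot\nabla-\Delta m.
\end{equation}
In particular $m$ acts boundedly on $D(H_V)$. For real $\eta\in C_b^\infty$ and $f\in D(H_V)$ we have $Q(\eta f)=\operatorname{Re}\<\eta H_Vf,\eta f\>+\|f\nabla\eta\|^2$, and so
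\begin{equation}\label{cacc}
\|\eta f\|_{H^1}\lesssim\|\eta H_Vf\|+\|\eta f\|+\|f\nabla\eta\|.
\end{equation}
By the Heinz inequality and duality, (N$_r$) with $r>0$ implies that $H_V$ is injective and that $\dot\H_V^s=\dot H^s$ for $|s|\le r$. The evolutions are then uniformly bounded on the corresponding spaces.

\begin{theorem}\label{pos}
Assume {\rm(N$_r$)} for some $0<r<n/2$.
\begin{itemize}
\item[(1)] If $r>1/2$, then $W_s^\pm$ exist for $-r<s\le r$, and $\Omega_s^\pm$ exist for $1-r<s\le r$.
\item[(2)] If $r\le1/2$ and $W_0^\pm$ exist, then $W_s^\pm$ exist for $-r\le s\le r$.
\end{itemize}
\end{theorem}

By time reversal we only consider $t\to+\infty$. A \emph{free wave} is a function $u(t)=e^{-itH_0}u$ or $u(t)=e^{\pm it|D|}u$ with $u\in\D$. A family $f(t)$ is \emph{tight} in $\dot\H_V^s$ if
\[
\lim_{\ep\to0}\limsup_{t\to\infty}\|(1-E_\ep)f(t)\|_{\dot\H_V^s}=0.
\]

\begin{lemma}\label{crit}
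Assume {\rm(N$_r$)} and $|s|\le r$. Then $W_s^+$ exists if and only if, for all $u\in\D$ and $\ep>0$, $E_\ep e^{itH_V}e^{-itH_0}u$ converges in $L^2$ and $e^{-itH_0}u$ is tight in $\dot\H_V^s$. If also $|s-1|\le r$, the analogous criterion holds for $\Omega_s^+$. Free waves are always tight in $\dot\H_V^s$ when $|s|<r$.
\end{lemma}

\begin{proof}
The set $\D$ is dense, and the perturbed evolutions are unitary on $\dot\H_V^s$, respectively $\dot\H_V^s\times\dot\H_V^{s-1}$, and commute with $E_\ep$. This gives the criterion. The last claim is the interpolation argument of \cite{Miz}: free waves are bounded in $\dot\H_V^{\pm r}$.
\end{proof}

\begin{remark}\label{inv}
If $W_s^\pm$ exists, then so does $W_0^\pm$, and the two agree on $\D$. By the intertwining property, $W_s^\pm$ is an isometry from $\dot H^s$ onto $P\dot\H_V^s$, where $P$ projects onto the range of $W_0^\pm$. On this space $e^{itH_0}e^{-itH_V}$ converges strongly to the inverse of $W_s^\pm$. So completeness on $L^2$ gives the inverse wave operator on $\dot H^s$.

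Similarly, suppose that $\mathcal W^\pm=\slim_{t\to\pm\infty}e^{it|D_V|}e^{-it|D|}$ exist on $L^2$. For $\alpha,\beta\in\D$, the solution $e^{-it|D|}\alpha+e^{it|D|}\beta$ and its time derivative are then asymptotic in $L^2$ to $e^{-it|D_V|}\mathcal W^+\alpha+e^{it|D_V|}\mathcal W^-\beta$ and its time derivative. Hence $E_\ep S_V(-t)S_0(t)$ converges on $\D\times\D$. If $\mathcal W^\pm$ are unitary and $\Omega_s^+$ exists, then $\Omega_s^+$ is onto, and the inverse wave operator exists.
\end{remark}

We recall the stationary phase description of free waves for $t\ge1$. Put $M_t=e^{i|x|^2/4t}$, and $A_t(x)=t^{-n/2}A(x/t)$ for any function $A$. With the \emph{amplitude} $A(y)=(2i)^{-n/2}\hat u(y/2)$,
\[
e^{-itH_0}u=M_tA_t+o(1),\qquad|\partial^\alpha e^{-itH_0}u|\lesssim t^{-n/2}\<x/t\>^{-n}.
\]
The wave $u(t)=e^{-it|D|}u$ and its derivatives decay rapidly in $t$ on $|x|\le t/2$. For $|x|\ge1$ and $\tau+|x|\ge0$, the function $U(\tau,x)=u(\tau+|x|,x)$ satisfies
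\begin{equation}\label{symb}
|\partial_\tau^j\partial_x^\alpha U(\tau,x)|\lesssim_N\<\tau\>^{-N}|x|^{-(n-1)/2-|\alpha|}.
\end{equation}
It follows that, for $1\le L\le t$, every free wave factors as
\begin{equation}\label{fact}
u(t)=m\chi,\qquad m\text{ bounded in }C_b^\infty,\qquad\|\chi\|_{\dot H^\rho}\lesssim L^{1/2-\rho}\quad(\rho\ge0),
\end{equation}
uniformly in $t$ and $L$. Indeed, take $\chi=t^{-n/2}\<x/t\>^{-n}$ for the Schr\"odinger equation, and $\chi=t^{-(n-1)/2}\<\<x/L\>-t/L\>^{-n}$ for half-waves. In both cases $|\partial^\alpha u(t)|\lesssim\chi$, $|\partial^\alpha\chi|\lesssim L^{-|\alpha|}\chi$ and $\|\chi\|\lesssim L^{1/2}$.

\begin{lemma}\label{top}
Under {\rm(N$_r$)}, $r>0$, every free wave is tight in $\dot\H_V^r$.
\end{lemma}

\begin{proof}
Low energies are harmless, since $u(t)$ is bounded in $L^2$. If $r<1$, so are high energies, since $u(t)$ is bounded in $H^1$. Let $r\ge1$. Put $I_\lambda=\lambda^2(H_V+\lambda^2)^{-1}$ and $J_\lambda=1-I_\lambda$, and fix an integer $N\ge r+1$. By \eqref{comm},
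\[
[J_\lambda^N,m]=\lambda^{-2}\sum_{j=0}^{N-1}(I_\lambda J_\lambda^j)\,C_m\,(I_\lambda J_\lambda^{N-1-j}).
\]
Let $\lambda\ge1$ and $\rho=\min\{2j,r-1\}$. By (N$_r$) and the spectral theorem, the three factors map $H^r\to H^{\rho+1}\to H^\rho\to L^2$, with norms $O(\lambda^{\rho+1-r})$, $O(1)$ and $O(\lambda^{-\rho})$. Thus
\[
\|J_\lambda^N(m\chi)\|\lesssim\|J_\lambda^N\chi\|+\lambda^{-r-1}\|\chi\|_{H^r}.
\]
Since $\int_0^\infty\lambda^{2r-1}\|J_\lambda^N\chi\|^2d\lambda=c\||D_V|^r\chi\|^2$, \eqref{fact} gives, for $\lambda_0\ge1$ and $t\ge L$,
\[
\|1_{[\lambda_0^2,\infty)}(H_V)|D_V|^ru(t)\|\lesssim\Big(\int_{\lambda_0}^\infty\lambda^{2r-1}\|J_\lambda^Nu(t)\|^2d\lambda\Big)^{1/2}\lesssim L^{1/2-r}+\lambda_0^{-1}L^{1/2}.
\]
Let $\lambda_0\to\infty$ and then $L\to\infty$.
\end{proof}

The next lemma uses no norm equivalence. Fix a real $\theta\in C_0^\infty(\R^n\setminus\{0\})$, and $v\in D(H_V^2)$ with $\|v\|_{H^1}\lesssim1$. For $R\ge2$, $R\le t\le2R$, and a real function $\beta$ of bounded variation supported in $[1,2]$, set
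\[
z(t)=\theta(x/R)\overline{M_t}\,e^{-itH_V}v,\qquad Z[\beta]=\int\beta(t/R)z(t)\,dt,\qquad\beta_\pm(\tau)=\tau^{\pm1}\beta(\tau).
\]
We say that $\theta$ is \emph{adapted} to $A$ if $\theta=1$ near $\{\tau y:1\le\tau\le2,\ y\in\supp A\}$.

\begin{lemma}\label{flux}
{\rm(1)} With constants depending on $\beta$ only through its total variation,
\[
\|Z[\beta]\|_{H^1}\lesssim R,\qquad Q(Z[\beta])\lesssim R\log R,\qquad H_VZ[\beta]=i\frac xR\cdot\nabla Z[\beta_-]+O(1).
\]
{\rm(2)} Suppose that $W_0^+$ exists and $v=W_0^+u$, where $u\in\D$ has amplitude $A$. If $\theta$ is adapted to $A$ and $\beta\in C_0^\infty(1,2)$, then $Q(Z[\beta])=o(R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We have $\|z(t)\|_{H^1}\lesssim1$. With the symmetric operator $\Gamma=-i(x\cdot\nabla+n/2)$, \eqref{comm} gives
\begin{equation}\label{zeq}
i\partial_tz=H_Vz+t^{-1}\Gamma z+e(t),\qquad e(t)=-\overline{M_t}\,C_{\theta(\cdot/R)}e^{-itH_V}v=O(R^{-1}).
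\end{equation}
Integrating against $\beta(t/R)$ proves the last claim in (1).

Let $K(t,t')=\<z(t),z(t')\>$ and $\mathsf D=t\partial_t+t'\partial_{t'}$. When \eqref{zeq} is used to compute $\mathsf DK$, the two terms containing $\Gamma$ cancel, and we obtain
\begin{equation}\label{id}
(t-t')\,Q(z(t),z(t'))=i\mathsf DK(t,t')-t\<e(t),z(t')\>+t'\<z(t),e(t')\>.
\end{equation}
Substitute $t'=\mu t$. Then
\[
Q(Z[\beta])=\int_{1/2}^2d\mu\int\beta(t/R)\beta(\mu t/R)\,Q(z(t),z(\mu t))\,t\,dt.
\]
The inner integral is trivially $O(R^2)$. By \eqref{id},
\[
(1-\mu)\,t\,Q(z(t),z(\mu t))=it\frac d{dt}K(t,\mu t)+O(1),
\]
so one integration by parts shows that it is also $O(R/|1-\mu|)$. This proves (1).

In case (2), $z(t)=A_t+o(1)$. Both $e^{-itH_V}v$ and $H_Ve^{-itH_V}v$ are $o(1)$ near the support of $\nabla\theta(\cdot/R)$, so $te(t)=o(1)$ by \eqref{cacc}. The function $K_0=\<A_t,A_{t'}\>$ depends only on $t/t'$. We may therefore replace $K$ in \eqref{id} by
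\[
K-K_0=\<z(t)-A_t,z(t')\>+\<A_t,z(t')-A_{t'}\>.
\]
Multiply \eqref{id} by $\beta(t/R)\beta(t'/R)/(t-t')$ and integrate over $|t-t'|>\delta(t+t')$. The vector field $\mathsf D$ is tangent to the boundary of this region, so integration by parts gives no boundary terms. It replaces $\mathsf D$ by $-(\mathsf D+1)$ acting on $\beta(t/R)\beta(t'/R)$. Letting $\delta\to0$, we find that $Q(Z[\beta])$ is a finite sum of terms
\[
\mathrm{p.v.}\iint\frac{\<p(t),q(t')\>}{t-t'}\,dt\,dt'.
\]
Here $p,q$ are uniformly bounded $L^2$-valued Lipschitz functions supported in $[R,2R]$, and one of them is uniformly $o(1)$. The Hilbert transform is bounded on $L^2(\R;L^2)$, so each term is $o(R)$.
\end{proof}

\subsection{The case $r>1/2$}
Fix $0\le\kappa\in C_0^\infty(\{|x|<1\})$ with $\int\kappa=1$, and write $f^\sharp=\kappa*f$. The following lemma, proved in Appendix \ref{app}, says that all functions of small energy have the same fine structure.

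\begin{lemma}\label{corr}
There is a real function $\phi$ with $\sup_x\|\phi\|_{H^1(B(x,1))}<\infty$ such that
\[
\|f-\phi f^\sharp\|_{H^1}\lesssim Q(f)^{1/2},\qquad f\in H^1.
\]
\end{lemma}

By the local Sobolev embedding, $\|\phi h\|_{H^1}\lesssim\|h\|_{H^n}$. In particular $f\mapsto\phi f^\sharp$ is bounded from $L^2$ to $H^1$.

\begin{lemma}\label{static}
Assume {\rm(N$_r$)} with $0<r\le1$, and let $\ell\ge1$. Let $X$ be a real vector field with $|X|\lesssim1$ and $|\partial^\alpha X|\lesssim\ell^{-1}$ for $|\alpha|\ge1$. Suppose that $Z,Y\in H^1$ and $g\in L^2$ satisfy $H_VZ=X\cdot\nabla Y+g$, and put
\[
\Lambda=Q(Z)^{1/2}+Q(Y)^{1/2}+\|g\|+\ell^{-1}(\|Z\|+\|Y\|).
\]
If $b\in C_0^\infty$ and $\|\partial^\alpha b\|\lesssim\ell^{-|\alpha|}$ for $|\alpha|\le n+2$, then
\[
|Q(b,Z)|+|\<Vb,Z\>|\lesssim\ell^{-r}\Lambda.
\]
\end{lemma}

\begin{proof}
Since $|\<\Delta b,Z\>|\lesssim\ell^{-1}\Lambda$, it suffices to estimate $Q(b,Z)$. Write $b=b_1+b_2$ with $b_1=1_{[0,1]}(H_V)b$. By (N$_r$), $Q(b_1)^{1/2}+\|b_2\|\lesssim\ell^{-r}$. Applying Lemma \ref{corr} to $b_1$, we get $\|b-\phi b^\sharp\|+Q(\phi b^\sharp)^{1/2}\lesssim\ell^{-r}$. Moreover $\|\phi(b-b^\sharp)\|_{H^1}\lesssim\ell^{-1}$. The same reasoning applies to $\ell\,\partial_jb$. Hence
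\begin{equation}\label{bsmall}
\|(1-\phi)b\|+\ell\|(1-\phi)\nabla b\|+Q(\phi b)^{1/2}\lesssim\ell^{-r}.
\end{equation}
Now
\[
Q(b,Z)=Q(\phi b,Z)+\<(1-\phi)b,\,X\cdot\nabla Y+g\>,\qquad\|Y-\phi Y^\sharp\|_{H^1}\lesssim\Lambda.
\]
By \eqref{bsmall}, it remains to estimate $\<(1-\phi)b,X\cdot\nabla(\phi Y^\sharp)\>$. Use $(1-\phi)\nabla\phi=-\frac12\nabla(1-\phi)^2$ and integrate by parts. The term becomes
\[
\tfrac12\<(1-\phi)b,\,(1+\phi)X\cdot\nabla Y^\sharp\>+\tfrac12\<(1-\phi)\dv(bX),\,(1-\phi)Y^\sharp\>.
\]
The second product is $O(\ell^{-1-r}\|Y\|)$ by \eqref{bsmall}. For the first, write
\[
X\cdot\nabla Y^\sharp(x)=(H_VZ-g)^\sharp(x)+\int\kappa(x-x')\,(X(x)-X(x'))\cdot\nabla Y(x')\,dx'.
\]
Its $H^n$ norm is $\lesssim\|H_VZ\|_{H^{-1}}+\|g\|+\ell^{-1}\|\nabla Y\|\lesssim\Lambda$. Thus $\|(1+\phi)X\cdot\nabla Y^\sharp\|\lesssim\Lambda$, and \eqref{bsmall} completes the proof.
\end{proof}

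\begin{proof}[Proof of Theorem \ref{pos} (1)]
Lemmas \ref{crit} and \ref{top} give all the required tightness. It remains to prove convergence after applying $E_\ep$, and for this we may assume $1/2<r\le1$. Fix $\ep$, and let $v=E_\ep v$ with $\|v\|=1$. All estimates below are uniform in $v$.

{\it Step 1: the Schr\"odinger equation}. Let $A$ be the amplitude of $u\in\D$, and let $\theta$ be adapted to $A$. Since $i\partial_tA_t=t^{-1}\Gamma A_t$ and $e(t)=0$ on $\supp A_t$, \eqref{zeq} gives
\[
\frac d{dt}\<e^{itH_V}M_tA_t,v\>=\frac d{dt}\<A_t,z(t)\>=iQ(A_t,z(t)),\qquad R\le t\le2R.
\]
With $Z_t=\int_R^tz(t')dt'=Z[1_{[1,t/R]}]$ and $R\le T\le2R$, we have
\[
\int_R^TQ(A_t,z(t))\,dt=Q(A_T,Z_T)-\int_R^TQ(\partial_tA_t,Z_t)\,dt.
\]
Apply Lemma \ref{static} with $\ell=R$, with $b=A_T$ or $b=R\,\partial_tA_t$, and with $X$ a cutoff of $x/R$ at scale $R$. By Lemma \ref{flux} (1), $\Lambda\lesssim(R\log R)^{1/2}$. Therefore
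\[
\|E_\ep(e^{iTH_V}M_TA_T-e^{iRH_V}M_RA_R)\|\lesssim R^{1/2-r}(\log R)^{1/2}.
\]
This is summable over dyadic $R$, so $E_\ep e^{itH_V}e^{-itH_0}u$ converges.

{\it Step 2: the wave equation on smooth time windows}. By linearity and complex conjugation, it suffices to consider $u(t)=e^{-it|D|}u$ with $u\in\D$. Let $v(t)=e^{\pm it|D_V|}v$ and
\[
\Xi(t)=\<\partial_tu(t),v(t)\>-\<u(t),\partial_tv(t)\>,\qquad\text{so that}\quad\Xi'(t)=\<Vu(t),v(t)\>.
\]
This is the symplectic pairing of $S_V(-t)(u(t),\partial_tu(t))$ with $(v,\pm i|D_V|v)$. It is therefore enough to show that $\Xi(t)$ converges uniformly in $v$. We claim that, for $\zeta$ in a bounded subset of $C_0^\infty(-1,1)$ and $1\le\ell\le t_0/10$,
\begin{equation}\label{window}
\Big|\int\zeta\Big(\frac{t-t_0}\ell\Big)\Xi'(t)\,dt\Big|\lesssim\ell^{1/2-r}.
\end{equation}

Take $\tilde\zeta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Take a real smooth $\vartheta$ which vanishes for $|x|\le1/8$ and equals $1$ for $|x|\ge1/4$. Put
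\[
\psi=\tilde\zeta((t-t_0)/\ell)\,\vartheta(x/t_0)\,v(t),\qquad\Psi(\tau,x)=\psi(\tau+|x|,x),
\]
and let $G$ be $(\partial_t^2+H_V)\psi$ in the variables $(\tau,x)$. After a Fourier transform in time, this change of variables is multiplication by $e^{ik|x|}$, so it commutes with $V$. Hence
\[
H_V\Psi+\Big(2\frac x{|x|}\cdot\nabla+\frac{n-1}{|x|}\Big)\partial_\tau\Psi=G,
\]
and, by \eqref{comm}, for all $j\ge0$,
\[
\|\partial_\tau^j\Psi\|_{L^2_\tau H^1_x}\lesssim\ell^{1/2},\qquad\|\partial_\tau^jG\|_{L^2_\tau L^2_x}\lesssim\ell^{-1/2}.
\]
The operator in parentheses is skew-symmetric. So $\partial_\tau Q(\Psi)=2\operatorname{Re}\<G,\partial_\tau\Psi\>$, and therefore $\sup_\tau Q(\Psi(\tau))\lesssim1$. The same holds for $\partial_\tau\Psi$. The Sobolev inequality in $\tau$ gives $\|\Psi(\tau)\|+\|\partial_\tau\Psi(\tau)\|\lesssim\ell^{1/2}$ and $\|G(\tau)\|\lesssim\ell^{-1/2}$. Thus Lemma \ref{static} applies to $Z=\Psi(\tau)$ and $Y=\partial_\tau\Psi(\tau)$ with $\Lambda\lesssim1$. Here $X$ equals $-2x/|x|$ for $|x|\ge t_0/8$ and is cut off near the origin at scale $t_0$.

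Up to an error $O(t_0^{-1})$ from $|x|\le t_0/4$, the integral in \eqref{window} equals $\int\<Vb_\tau,\Psi(\tau)\>d\tau$, where
\[
b_\tau(x)=\zeta((\tau+|x|-t_0)/\ell)\,\vartheta(x/t_0)\,U(\tau,x).
\]
This function is supported in a shell of thickness $2\ell$ on which $|x|\ge\ell$. By \eqref{symb}, $\|\partial^\alpha b_\tau\|\lesssim\<\tau\>^{-2}\ell^{1/2-|\alpha|}$. Lemma \ref{static} now gives \eqref{window}.

{\it Step 3: conclusion for the wave equation}. By \eqref{fact} with $L=t$,
\[
|\Xi'(t)|=|\<V\chi,\bar mv(t)\>|\le\||D_V|^r\chi\|\,\||D_V|^{2-r}(\bar mv(t))\|+\|\Delta\chi\|\,\|\bar mv(t)\|\lesssim t^{1/2-r}.
\]
Let $1\le L\le T<T'$. A Whitney partition writes $1_{[T,T']}$ as the sum of two parts. The first is bounded and supported in $[T,T']$, within distance $O(L)$ of the endpoints. The second is a sum of windows as in \eqref{window}, with $\ell\ge L$ and boundedly many $\ell$ in each dyadic range. Hence
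\[
|\Xi(T')-\Xi(T)|\lesssim LT^{1/2-r}+L^{1/2-r}.
\]
Let $T\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{The case $r\le1/2$}\label{small}
\begin{proof}[Proof of Theorem \ref{pos} (2)]
By Lemmas \ref{crit} and \ref{top}, only $s=-r$ is left. It suffices to prove that $e^{-itH_0}\tilde u$ is tight in $\dot\H_V^{-r}$ for a set of $\tilde u\in\D$ which is dense in $\dot H^{-r}$.

{\it Step 1}. In the setting of Lemma \ref{flux} (2), take $R=t$ and put $h(t)=R^{-1}Z[\beta]$. Then $h(t)$ is bounded in $H^1$, and
\[
h(t)=\tilde A_t+o(1),\qquad\tilde A=\int\beta(\tau)A_\tau\,d\tau.
\]
Here $\tilde A$ is the amplitude of some $\tilde u\in\D$. Such $\tilde u$ are dense, as one sees by letting $\beta$ approach the Dirac mass at $1$. Thus $f(t):=M_th(t)=e^{-itH_0}\tilde u+o(1)$. Lemma \ref{flux}, applied to $\beta$ and to $\beta_+$, gives
\begin{equation}\label{hsmall}
\|H_Vh\|_{H^{-1}}+\|t^{-1}x\cdot\nabla h\|_{H^{-1}}=o(t^{-1/2}).
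\end{equation}
Let $\vartheta\in C_0^\infty$ equal $4|y|^{-2}$ near $\supp\theta$, and put $m=\vartheta(x/t)M_t$. This function is bounded in $C_b^\infty$, and
\begin{align*}
H_V(mh)&=f+mH_Vh-im\,t^{-1}x\cdot\nabla h+O(t^{-1}),\\
\dv(t^{-1}x\,mh)&=2if+m\,t^{-1}x\cdot\nabla h+O(t^{-1}).
\end{align*}
By \eqref{hsmall} we therefore have
\[
f=H_Vf_1+e_1=\dv f_2+e_2,
\]
where $f_j=O(1)$, $\|e_j\|_{H^{-1}}=o(t^{-1/2})$, and $e_j$ is supported in $|x|\le Ct$.

{\it Step 2}. Let $\eta$ be a cutoff at scale $t$ which equals $1$ near $\supp e_j$, and let $\varphi=1_{[0,1]}(H_V)\varphi$. By \eqref{cacc}, Hardy's inequality and (N$_r$),
\[
\|\eta\varphi\|_{H^1}\lesssim\|H_V\varphi\|+t^r\||x|^{-r}\varphi\|\lesssim t^r\||D_V|^r\varphi\|.
\]
By duality,
\[
\|1_{[0,1]}(H_V)e_1\|_{\dot\H_V^{-r}}=o(t^{r-1/2})=o(1).
\]
Also $\|1_{[0,\ep)}(H_V)H_Vf_1\|_{\dot\H_V^{-r}}\lesssim\ep^{1-r/2}$. Since $f$ is bounded in $L^2$, it is tight in $\dot\H_V^{-r}$. The second representation shows in the same way that $f$ is tight in $\dot\H_0^{-r}$, that is, with respect to $H_0$.

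The difference $e^{-itH_0}\tilde u-f(t)$ is thus tight in $\dot\H_0^{-r}$ and tends to zero in $L^2$. So it tends to zero in $\dot H^{-r}=\dot\H_V^{-r}$. Consequently $e^{-itH_0}\tilde u$ is tight in $\dot\H_V^{-r}$.
\end{proof}

\section{Counterexamples}\label{s3}
Both lower limits in Theorem \ref{pos} (1), as well as the condition $r>1/2$, are optimal, even for smooth radial potentials.

\begin{theorem}\label{neg}
Let $0<r<n/2$.
\begin{itemize}
\item[(1)] There is a radial admissible $V\in C_b^\infty$ satisfying {\rm(N$_r$)} for which $W_{-r}^+$ does not exist. If $r\le1/2$, none of the $W_s^+$, $|s|\le r$, exists for this $V$.
\item[(2)] If $r\ge1/2$, there is a radial admissible $V\in C_b^\infty$ satisfying {\rm(N$_r$)} for which $\Omega_{1-r}^+$ does not exist.
\end{itemize}
\end{theorem}

\begin{lemma}\label{ground}
Let $G\in C_b^\infty$ be real, with $\|(\partial^\alpha G)f\|\lesssim\|f\|_{\dot H^r}$ for every $\alpha$. Put $w=e^{\delta G}$ and $V=\Delta w/w$. For small $\delta>0$, $V$ is admissible and satisfies {\rm(N$_r$)}.

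Moreover, let $\eta_k\in C_0^\infty$ be bounded in $\dot H^r$ and tend to zero in $\dot H^\rho$ for all $\rho>r$, and suppose that $\sup_{\supp\eta_k}|G|\to0$. If a free wave $u(t)$ is tight in $\dot\H_V^{-r}$ and $t_k\to\infty$, then $\<u(t_k),G\eta_k\>\to0$.
\end{lemma}

\begin{proof}
The functions $\delta G$ and $w^{\pm1}-1$ are multipliers of norm $O(\delta)$ on $\dot H^\rho$ for $|\rho|\le r$. For $\rho\ge0$, use the hypothesis and the Leibniz rule on frequencies $\le1$, and the $C_b^\infty$ bounds on frequencies $>1$. For $\rho<0$, use duality.

Since $V$ is bounded and $Q(wy)=\|w\nabla y\|^2$, $V$ is admissible. By interpolation,
\begin{equation}\label{wy}
\||D_V|^\rho(wy)\|\simeq\|y\|_{\dot H^\rho}
\end{equation}
for $0\le\rho\le1$. This gives (N$_\rho$) for $\rho\le\min\{1,r\}$. If $r\ge1$ and $1<\rho\le r+1$, the formula
\[
H_V(wy)=w\big(-\Delta y-2\delta\dv(G\nabla y)+2\delta G\Delta y\big)
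\]
shows that $\|H_V(wy)\|_{\dot H^{\rho-2}}\simeq\|y\|_{\dot H^\rho}$ for small $\delta$. So (N$_{|\rho-2|}$) implies \eqref{wy}, and hence (N$_\rho$) if $\rho\le r$. By induction, (N$_r$) holds, and \eqref{wy} holds up to $\rho=r+1$.

In all cases, $w\eta_k$ is bounded in $\dot\H_V^r$ and tends to zero in $\dot\H_V^\rho$ for some $\rho>r$. Splitting the spectrum of $H_V$ at $\ep$ and using tightness, we get $\<u(t_k),w\eta_k\>\to0$. Also $\<u(t_k),\eta_k\>\to0$, because $\hat u$ vanishes near $0$. Finally, $\|(w-1-\delta G)\eta_k\|\lesssim\|G^2\eta_k\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
{\it Step 1: the Schr\"odinger equation}. Let $\eta\in C_0^\infty(\{1<|x|<2\})$ be real, radial and non-zero. With $t_k=2^k$, set
\[
G=\sum_{k\ge1}t_k^{-r}\eta(x/t_k)\cos(|x|^2/4t_k),\qquad\eta_k=t_k^{r-n/2}\eta(x/t_k).
\]
Since $|\partial^\alpha G|\lesssim\<x\>^{-r}$, Lemma \ref{ground} applies by Hardy's inequality. If the amplitude of $u$ equals $1$ on $\supp\eta$, then
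\[
\<e^{-it_kH_0}u,G\eta_k\>=\int\eta(y)^2e^{it_k|y|^2/4}\cos(t_k|y|^2/4)\,dy+o(1)\to\tfrac12\|\eta\|^2.
\]
So this free wave is not tight in $\dot\H_V^{-r}$, and $W_{-r}^+$ does not exist. If $r\le1/2$, the existence of any $W_s^+$ with $|s|\le r$ would imply that of $W_0^+$ by Lemma \ref{crit}, and then that of $W_{-r}^+$ by Theorem \ref{pos} (2).

{\it Step 2: the potential for the wave equation}. Let $\Sigma_t=\{||x|-t|\le1\}$. Put $\gamma_t=t^{1/2-r}$ if $r>1/2$, and $\gamma_t=(\log t)^{-1/2}$ if $r=1/2$. Let $P_\mu$ be the projection onto the frequencies $\mu/2<|\xi|\le\mu$, for dyadic $\mu\le1$. Bernstein's inequality gives
\[
\|1_{\Sigma_t}P_\mu\|^2\lesssim\mu^n\sup_x|\Sigma_t\cap B(x,1/\mu)|\lesssim\min\{\mu,\mu^nt^{n-1}\}.
\]
Hence $T_t=\gamma_t1_{\Sigma_t}|D|^{-r}1_{[0,1]}(|D|)$ satisfies
\[
\|T_t\|^2\lesssim\gamma_t^2\sum_{\mu\le1}\mu^{-2r}\min\{\mu,\mu^nt^{n-1}\}\lesssim1.
\]
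Each $T_t$ is Hilbert--Schmidt, and $T_t\to0$ on $\D$, hence strongly. We may therefore choose large $t_k$, with $t_{k+1}\ge10t_k$, such that $\|T_{t_k}T_{t_j}^*\|\le2^{-k}$ for $j<k$. The ranges are mutually orthogonal, so $\sum_kT_{t_k}$ is bounded by the Cotlar--Stein lemma. Thus, for any real $g\in C_0^\infty(-1,1)$, Lemma \ref{ground} applies to
\[
G=\sum_k\gamma_{t_k}\,g(t_k-|x|).
\]

{\it Step 3: the test functions}. Let $\eta\in C_0^\infty(-1/2,1/2)$ equal $1$ near $0$, and write $t=t_k$. If $r>1/2$, put $\eta_k=t^{r-n/2}\eta((|x|-t)/t)$. If $r=1/2$, put
\[
\eta_k=(\log t)^{-1/2}\sum_{\sqrt t\le2^j\le t}t^{-(n-1)/2}\eta(2^{-j}(|x|-t)).
\]
The $j$-th summand has $\dot H^\rho$ norm $O(2^{j(1/2-\rho)})$ for $\rho\ge0$, so the summands are almost orthogonal in $\dot H^{1/2}$. In both cases $\eta_k$ satisfies the hypotheses of Lemma \ref{ground}. For large $k$, $\gamma_t\eta_k=c_kt^{-(n-1)/2}$ on $\Sigma_t$, with a constant $c_k\simeq1$.

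Take a radial $u\in\D\setminus\{0\}$ and $u(t)=e^{-it|D|}u$. As $|x|\to\infty$, the function $|x|^{(n-1)/2}U(\tau,x)$ converges locally uniformly to a non-zero entire function
\[
F(\tau)=c\int_0^\infty e^{-i\lambda\tau}\hat u(\lambda)\lambda^{(n-1)/2}d\lambda.
\]
Choose $g$ with $\int Fg\ne0$. Then
\[
c_k^{-1}\<u(t_k),G\eta_k\>\to|\mathbb S^{n-1}|\int Fg\ne0.
\]
So $u(t)$, which is the time derivative of a free wave, is not tight in $\dot\H_V^{-r}$. By Lemma \ref{crit}, $\Omega_{1-r}^+$ does not exist.
\end{proof}

\begin{remark}
For abstract pairs of operators, the question in \cite[Remark 2.6]{Miz} has a negative answer even at $s=1$. Let $g(y)=\<y\>^{-1}\sin(y^2)$, $Tf(x)=f(x_1+g(x_2),x_2,\dots,x_n)$ and $B=TH_0T^*$. The unitary operators $T^{\pm1}$ are bounded on $\dot H^1$, so $\|B^{1/2}f\|\simeq\|f\|_{\dot H^1}$. For $u(t)=e^{-itH_0}u$ with $u\in\D$, we have $\|(T-1)u(t)\|\le\|g(x_2)\partial_1u(t)\|\to0$. Hence $e^{itB}e^{-itH_0}\to T$ strongly on $L^2$. However,
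\[
\|\partial_2(T-1)u(t)\|=\|g'(x_2)\partial_1u(t)\|+o(1)\to\sqrt2\,\|\partial_1u\|,
\]
so there is no convergence on $\dot H^1$.
\end{remark}

\section{Application to the inverse-square potential}\label{s4}
Let $H_a$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$, and let $|D_a|$ and $S_a(t)$ be the corresponding square root and wave group. With $\sigma$ as in Theorem A, put $r_a=\min\{n/2,\sigma\}$.

\begin{theorem}\label{hardy}
Let $a\ge-(n-2)^2/4$ and $a\ne0$.
\begin{itemize}
\item[(1)] If $|s|<r_a$, the wave and inverse wave operators exist on $\dot H^s$. Otherwise $e^{-itH_a}$ is unbounded in the norm of $\dot H^s$ for every $t\ne0$.
\item[(2)] If $1-r_a<s<r_a$, they exist on $\dot H^s\times\dot H^{s-1}$. Otherwise $S_a(t)$ is unbounded in the norm of this space for every $t\ne0$.
\end{itemize}
\end{theorem}

For subcritical $a$, the existence part is just the combination of \cite{Miz} and \cite{MSZ}. What we add is the converse and the critical case, where $r_a=1$. In that case \cite[Theorem 2.7]{Miz} describes the radial part by a two-dimensional wave. Here the whole solution scatters to a free $n$-dimensional one. For the Schr\"odinger equation in $L^2$ this is known \cite{BDG,IM}.

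\begin{lemma}\label{rigid}
If $V$ is admissible and {\rm(N$_r$)} holds for some $r\ge n/2$, then $V=0$.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty$ equal $1$ near $0$, and put $f_j=j^{-1}\sum_{k=j+1}^{2j}\eta(2^{-k}x)$. By almost orthogonality, $\|f_j\|_{\dot H^{n/2}}^2\lesssim1/j$. For $g\in C_0^\infty$ and large $j$, we have $f_j=1$ near $\supp g$, and so
\[
|V(\bar g)|=|Q(f_j,g)|\le\||D_V|^{n/2}f_j\|\,\||D_V|^{2-n/2}g\|\lesssim j^{-1/2}\|g\|_{\dot H^{2-n/2}}.
\]
The last norm is finite, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
{\it Step 1}. On each space of spherical harmonics, $H_0$ and $H_a$ reduce to Friedrichs operators $h_\nu=-\partial_y^2+(\nu^2-1/4)y^{-2}$, $\nu\ge0$, on $L^2(0,\infty)$. These are diagonalized by Hankel transforms, so they are purely absolutely continuous. The resolvent $(h_\nu+1)^{-1}$ is monotone in $\nu$ and has a continuous kernel. Its diagonal $yI_\nu(y)K_\nu(y)$ is bounded and equals $1/2+O(y^{-2})$ at infinity. The difference of two such resolvents is therefore of trace class. By the Kuroda--Birman theorem and the invariance principle \cite[Section XI.3]{RS}, $W_0^\pm$ and $\mathcal W^\pm$ exist and are unitary on $L^2$.

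{\it Step 2}. By \cite[Proposition 1.4]{MSZ} with $p=2$, the operator $|D|^r|D_a|^{-r}$ is bounded on $L^2$ for $0<r<\sigma$, and $|D_a|^r|D|^{-r}$ is bounded for $0<r<n/2$. So (N$_r$) holds for all $r<r_a$. Lemma \ref{crit} and Remark \ref{inv} do not use admissibility, and they give the existence statements.

{\it Step 3}. The condition (N$_{r_a}$) fails. For $a>0$ we have $r_a=n/2$, and this is Lemma \ref{rigid}. For $a<0$ we have $r_a=\sigma<n/2$. The function $f=|x|^{\sigma-n/2}e^{-|x|^2}$ lies in the domain of every power of $H_a$, since its Hankel transform of order $\sigma-1$ has Gaussian decay. But $|x|^{-\sigma}f\notin L^2$, so $f\notin\dot H^\sigma$ by Hardy's inequality.

Suppose that $e^{-itH_a}$ or $\cos(t|D_a|)$ is bounded in the $\dot H^s$ norm for one $t\ne0$. By scaling and complex conjugation, it is then bounded uniformly in $t$. In the first case put $W=W_0^+$. In the second put $W=\mathcal W^+$, and note that $W$ and $W^*$ are the weak limits of $2\cos(t|D_a|)e^{-it|D|}$ and of its adjoint. In either case, weak lower semicontinuity shows that $W$ and $W^*$ are bounded in the $\dot H^s$ norm. Since $\||D_a|^sf\|=\|W^*f\|_{\dot H^s}$, we obtain (N$_{|s|}$), and therefore $|s|<r_a$.

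This proves (1). It also proves (2), because both diagonal entries of $S_a(t)$ equal $\cos(t|D_a|)$.
\end{proof}

\appendix
\section{Construction of the corrector}\label{app}
\begin{proof}[Proof of Lemma \ref{corr}]
{\it Step 1: reduction}. Let $V_j$ be the mollifications of $V$ by non-negative kernels. They belong to $C_b^\infty$. Their forms are averages of translates of $Q$, so they satisfy \eqref{adm} with the same constants and converge to $Q$. It suffices to prove the lemma for $V\in C_b^\infty$, with constants depending only on $n$, $\kappa$ and those in \eqref{adm}. Indeed, a weak limit in $H^1_{\rm loc}$ of the resulting $\phi_j$ then works for $V$. All constants below are of this kind.

By the Allegretto--Piepenbrink theorem \cite[Theorem C.8.1]{Sim}, $Q\ge0$ implies that there is a smooth $w=e^\omega>0$ with $(-\Delta+V)w=0$. Then
\[
Q(f)=\|\nabla_\omega f\|^2,\qquad\nabla_\omega f:=\nabla f-f\nabla\omega.
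\]
Apply \eqref{adm} to cutoff functions and to cutoffs of $g$. This gives $|\nabla\omega^\sharp|\le C$ and, for $\rho=1,2$,
\begin{gather}
\|\omega-\omega^\sharp(x)\|_{H^1(B(x,2))}\le C,\label{a1}\\
\|g\|_{H^1(B(x,\rho))}\le C\|\nabla_\omega g\|_{L^2(B(x,2\rho))}+C\|g\|_{L^2(B(x,2\rho))}.\label{a2}
\end{gather}

{\it Step 2: doubling}. The quantity $S=\sup_xe^{-\omega^\sharp(x)}\|w\|_{L^2(B(x,1))}$ is finite by Harnack's inequality. By \eqref{a1}, the subset of $B(x,1)$ on which $\omega>\omega^\sharp(x)+K$ has measure at most $CK^{-2}$. On this subset use H\"older's and Sobolev's inequalities, and \eqref{a2} with $g=w$. We get
\[
\|w\|_{L^2(B(x,1))}\le Ce^{K+\omega^\sharp(x)}+CK^{-2/n}\|w\|_{L^2(B(x,2))}.
\]
As $\omega^\sharp$ is Lipschitz, this yields $S\le Ce^K+CK^{-2/n}S$, and so $S\le C$. Together with Jensen's inequality $e^{\omega^\sharp}\le w^\sharp$ and \eqref{a2}, it follows that, for each fixed $\rho$ and $|x-x'|\le\rho$,
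\begin{equation}\label{a3}
\|w\|_{H^1(B(x,\rho))}+|\nabla w^\sharp(x)|\lesssim w^\sharp(x)\simeq w^\sharp(x').
\end{equation}
In particular $\phi=w/w^\sharp$ is uniformly locally in $H^1$.

{\it Step 3: a local inequality}. For every $\ep>0$ there is $C_\ep$ such that $g^\sharp(x)=0$ implies
\begin{equation}\label{a4}
\|g\|_{L^2(B(x,2))}\le C_\ep\|\nabla_\omega g\|_{L^2(B(x,4))}+\ep\|g\|_{L^2(B(x,4))}.
\end{equation}
Suppose not. After translations, we find $\omega_j$ satisfying \eqref{a1} and \eqref{a2} with $\omega_j^\sharp(0)=0$, and $g_j$ with
\[
g_j^\sharp(0)=0,\quad\|g_j\|_{L^2(B(0,2))}=1,\quad\|g_j\|_{L^2(B(0,4))}\le1/\ep,\quad\|\nabla_{\omega_j}g_j\|_{L^2(B(0,4))}\to0.
\]
Along a subsequence, $g_j\to g$ and $\omega_j\to\omega$ weakly in $H^1(B(0,2))$ and strongly in $L^2(B(0,2))$. Hence $\nabla g=g\nabla\omega$. So $ge^{-\omega}$ is absolutely continuous, with zero derivative, on almost every segment parallel to a coordinate axis, and is therefore constant. The condition $g^\sharp(0)=0$ forces $g=0$, a contradiction.

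{\it Step 4: summation}. For $f\in C_0^\infty$, put
\[
y=f^\sharp/w^\sharp,\qquad g_x=f-y(x)w,\qquad N(x)=\|g_x\|_{L^2(B(x,2))}.
\]
Then $g_x^\sharp(x)=0$ and $\nabla_\omega g_x=\nabla_\omega f$. Also $N\in L^2$ by \eqref{a3}. Since $y(x')-y(x)=g_x^\sharp(x')/w^\sharp(x')$, \eqref{a3} gives
\begin{equation}\label{a5}
w^\sharp(x)\big(|y(x')-y(x)|+|\nabla y(x')|\big)\lesssim N(x),\qquad|x'-x|\le1.
\end{equation}
Choose a finite set $\Pi\ni0$, connected by steps of length at most $1$, such that the balls $B(p,2)$, $p\in\Pi$, cover $B(0,4)$. Chaining \eqref{a5} and using \eqref{a3}, we obtain
\[
\|g_x\|_{L^2(B(x,4))}\lesssim\sum_{p\in\Pi}N(x+p).
\]
Insert this in \eqref{a4}, take the $L^2$ norm in $x$, and choose $\ep$ small. This gives $\|N\|\lesssim Q(f)^{1/2}$.

By \eqref{a5} and \eqref{a3} again, the $L^2(B(x,1))$ norms of $f-wy$ and $w\nabla y$ are $O(N(x))$. Hence
\[
\|f-wy\|+\|w\nabla y\|\lesssim Q(f)^{1/2}.
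\]
Finally $wy=\phi f^\sharp$ and $\nabla_\omega(f-wy)=\nabla_\omega f-w\nabla y$. So \eqref{adm} gives $\|f-\phi f^\sharp\|_{H^1}\lesssim Q(f)^{1/2}$, and this extends to $f\in H^1$ by density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} R. Bessonov and S. Denisov, \emph{Szeg\H{o} condition, scattering, and vibration properties of Krein strings}, Invent. Math. 234 (2023).
\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011).
\bibitem{CK} M. Christ and A. Kiselev, \emph{Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials}, Geom. Funct. Anal. 12 (2002).
\bibitem{Den} S. Denisov, \emph{Spatial asymptotics of Green's function for elliptic operators and applications: a.c. spectral type, wave operators for wave equations}, arXiv:1707.00430.
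\bibitem{DM} S. Denisov and L. Mohamed, \emph{Generalizations of Menchov--Rademacher theorem and existence of wave operators in Schr\"odinger evolution}, arXiv:1905.00483.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Long-range scattering in the position representation}, J. Math. Phys. 38 (1997).
\bibitem{IM} A. Ishida and K. Merz, \emph{On wave operators for Hardy operators with and without perturbations}, arXiv:2610.08594.
\bibitem{JMV} B. Jaye, V. Maz'ya and I. Verbitsky, \emph{Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. 118 (2012).
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).
\bibitem{MSZ} C. Miao, X. Su and J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2110.01969.
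\bibitem{Miz} H. Mizutani, \emph{Scattering theory in homogeneous Sobolev spaces for Schr\"odinger and wave equations with rough potentials}, arXiv:2006.15860.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.
\bibitem{Sim} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982).
\end{thebibliography}

\end{document}
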